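\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\ext}{ext}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\fp}{\mathfrak p}

\begin{document}

\title[Horn's problem in type II$_1$ factors]{Horn's problem and sums of projections in type II$_1$ factors}
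\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that in every type II$_1$ factor the Horn inequalities are sufficient for the existence of selfadjoint operators with prescribed spectral distributions and sum zero. The inequalities were known to be necessary in every finite factor and sufficient in an ultrapower of the hyperfinite factor. Here exact solutions are found in the hyperfinite factor itself. As a consequence, the diagonalizable operators that are sums of a given number of projections, with given weights and traces, are characterized in every type II$_1$ factor. For arbitrary operators the same characterization holds up to approximate unitary equivalence.
\end{abstract}
\maketitle

\section{Introduction}

When is a positive operator in a type II$_1$ factor the sum of a given number of projections of given traces? If neither the number nor the traces are prescribed, the answer is known. Following Fillmore's work on matrices \cite{Fi}, Kaftal, Ng, and Zhang \cite{KNZ} showed that a diagonalizable positive operator is a strongly convergent sum of projections exactly when its trace is at least that of its range projection. Finite sums were studied in \cite{HKNZ}, and Cao, Fang, and Yao \cite{CFY1,CFY2} removed diagonalizability and proved that finitely many projections suffice. With the number of summands fixed, even the case of scalar operators is delicate. It was settled on Hilbert space by Kruglyak, Rabanovich, and Samo\u{\i}lenko \cite{KRS}, and Ozawa \cite[Appendix]{MR} realized such decompositions of scalars in the hyperfinite II$_1$ factor $\R$.

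The question is an instance of Horn's problem: which spectral distributions can selfadjoint operators have if their sum is zero? For matrices the answer is a system of linear inequalities, by the work of Klyachko \cite{Kl} and of Knutson and Tao \cite{KT}. Bercovici and Li \cite{BL} proved that a continuous form of these inequalities is necessary and sufficient in the ultrapower $\R^\omega$. Then Bercovici, Collins, Dykema, Li, and Timotin \cite{BCDLT} proved that it is necessary in every finite factor.

In a factor given in advance, these results produce operators whose sum is arbitrarily small. They do not produce a sum equal to zero, because the matrix solutions of different sizes need not converge. The same gap separates the approximate Schur--Horn theorem in II$_1$ factors from the exact problem of Arveson and Kadison \cite{AK} (see \cite{Ra}). The purpose of this article is to close the gap for Horn's problem.

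Let $M$ be a type II$_1$ factor with tracial state $\tau$. For a selfadjoint $A\in M$ we write
\begin{align*}
&\chi_A &&\text{for the spectral measure of $A$},\\
&\mu_A=\tau\circ\chi_A &&\text{for the distribution of $A$},\\
&\lambda_A &&\text{for the nonincreasing function on $(0,1)$ with distribution $\mu_A$}.
\end{align*}
Two selfadjoint operators in $M$ have the same distribution if and only if they are approximately unitarily equivalent in norm. We call $A$ \emph{diagonalizable} if $\mu_A$ is purely atomic. Diagonalizable operators with the same distribution are unitarily equivalent.

Subsets $I_1,\dots,I_n$ of $\{1,\dots,N\}$ of the same cardinality $r$ form a \emph{Horn tuple} if, for any complete flags $F_1,\dots,F_n$ in $\C^N$, some $r$-dimensional subspace $V$ satisfies $\dim(V\cap F_i(j))\ge |I_i\cap[1,j]|$ for all $i,j$. Put $\omega(I)=\bigcup_{j\in I}(\frac{j-1}N,\frac jN)$. The \emph{Horn conditions} on nonincreasing functions $\lambda_1,\dots,\lambda_n$ are
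\begin{equation}\label{e:Horn}
\sum_{i=1}^n\int_0^1\lambda_i=0,\qquad
\sum_{i=1}^n\int_{\omega(I_i)}\lambda_i\le0\quad\text{for all $N$ and all Horn tuples}.
\end{equation}
It is enough to use the tuples generated by Horn's explicit recursion (see \cite{Fu}).

\begin{theorem}\label{T:main}
Let $M$ be any type II$_1$ factor.
\begin{enumerate}
\item[(i)] Let $\lambda_1,\dots,\lambda_n$ be bounded nonincreasing functions on $(0,1)$. There are selfadjoint $B_1,\dots,B_n\in M$ with $\lambda_{B_i}=\lambda_i$ a.e.\ and $B_1+\dots+B_n=0$ if and only if \eqref{e:Horn} holds. (Theorems \ref{T:nec}, \ref{T:neg}, \ref{T:nonneg}, and \ref{T:all}.)
\item[(ii)] Let $A_1,\dots,A_n\in M$ be selfadjoint and diagonalizable. There are unitaries $U_i\in M$ with $\sum_iU_iA_iU_i^*=0$ if and only if the functions $\lambda_{A_i}$ satisfy \eqref{e:Horn}. (Theorem \ref{T:all}.)
\item[(iii)] Let $A\in M^+$ be diagonalizable, $\gamma_i>0$, and $0\le t_i\le1$. Then $A=\sum_{i=1}^n\gamma_iP_i$ for projections $P_i\in M$ with $\tau(P_i)=t_i$ if and only if the $n+1$ functions $\lambda_{-A}$, $\gamma_i1_{(0,t_i)}$ satisfy the Horn conditions. (Corollary \ref{C:proj}.)
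\end{enumerate}
\end{theorem}

\begin{remark}\label{R:sharp}
Diagonalizability cannot be dropped from (ii) or (iii). Indeed, \cite[Example 5.3]{KNZ} gives two operators with the same distribution, only one of which is a sum of two projections.
\end{remark}

By Choquet's theorem it is enough to realize in $\R$ the extreme points of the set of admissible distributions $\mu=(\mu_1,\dots,\mu_n)$. The proof then divides according to the sign of
\[
\iota(\mu)=2-n+\sum_{i=1}^n\sum_{x\in\mathbb R}\mu_i(\{x\})^2 ,
\]
a normalized form of Katz's index of rigidity \cite{Ka}. In both cases the main tool is the Kempf--Ness function \cite{KN} of a family of flags. Section \ref{S:matrix} gives estimates for it that do not depend on the dimension.

When $\iota(\mu)<0$, we prove that matrix solutions are stable under small changes of their eigenvalues, uniformly in the dimension (Proposition \ref{P:stable}). They can then be arranged into a Cauchy sequence. The plan of perturbing at random and then rescaling comes from the work of Kwok, Lau, Lee, and Ramachandran on the Paulsen problem \cite{KLLR}. The accompanying count of subspaces is of the kind used in free entropy theory \cite{Sz,Vo}.

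When $\iota(\mu)\ge0$, that count gives nothing. Instead we show that generic flags are direct sums of flags of half the size, up to a perturbation of small rank. This allows them to be built from roots of unity, and an integrality argument bounds their Kempf--Ness functions from below (Proposition \ref{P:arith}). The use of integrality is modeled on L\"uck's approximation theorem \cite{Lu}. The bound makes a minimizing sequence converge in a hyperfinite algebra.

\section{The matrix construction}\label{S:matrix}

Fix $n$. A \emph{tracial algebra} is a von Neumann algebra with a faithful normal tracial state. A \emph{solution} is an $n$-tuple $B$ of selfadjoint contractions in a tracial algebra with $\sum_iB_i=0$. Its \emph{distribution} is $(\mu_{B_1},\dots,\mu_{B_n})$. For tuples we put $\|B\|_2^2=\sum_i\|B_i\|_2^2$. On $M_N$, and also on $M_2(M_N)$, the norms $\|\cdot\|_1$ and $\|\cdot\|_2$ are taken with respect to $\tr=\frac1N\Tr$.

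A \emph{list of size $N$} is an array $\lambda=(\lambda_{ij})$ with $1\ge\lambda_{i1}\ge\dots\ge\lambda_{iN}\ge-1$ for $1\le i\le n$ and $\sum_{i,j}\lambda_{ij}=0$. It is \emph{solvable} if it is the list of eigenvalues of a solution in $M_N$. Put
\[
c_{ij}=\lambda_{ij}-\lambda_{i,j+1}\quad(j<N),\qquad c_{iN}=\lambda_{iN}.
\]
Then $c_{ij}\ge0$ for $j<N$, $\sum_{j<N}c_{ij}\le2$, and $\sum_{i,j}jc_{ij}=0$.

A \emph{configuration} $F$ is an $n$-tuple of complete flags $F_i(1)\subset\dots\subset F_i(N)=\C^N$. We identify subspaces with their orthogonal projections and set
\[
A_i(F)=\sum_{j=1}^Nc_{ij}F_i(j),\qquad S(F)=\sum_{i=1}^nA_i(F).
\]
The tuples $A(F)$ are exactly the selfadjoint tuples with eigenvalues $\lambda$. For $g\in GL_N$ and a subspace $V$ with orthonormal basis $v_1,\dots,v_j$, let $\vol(g|V)=\|gv_1\wedge\dots\wedge gv_j\|$. Define
\[
K_F(g)=\frac1N\sum_{i,j}c_{ij}\log\vol(g|F_i(j)),\qquad
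\varphi(F)=-\inf_{g\in GL_N}K_F(g)\in[0,\infty].
\]
A superscript $\lambda$ is added when more than one list is in use. For unitary $u$ we have
\begin{equation}\label{e:cocycle}
K_F(ug)=K_F(g),\qquad K_F(g'g)=K_{gF}(g')+K_F(g).
\end{equation}

\begin{lemma}\label{L:KN}
Let $F$ be a configuration.
\begin{enumerate}
\item[(i)] If $h=h^*$, then $0\le K_F(e^h)-\tr(hS(F))\le n\|h\|_2^2$. In particular, $\varphi(F)=0$ if $S(F)=0$.
\item[(ii)] If $g$ is positive and invertible, then
\[
\|A(gF)-A(F)\|_2^2\le8\big(K_F(g)-2K_F(g^{1/2})\big).
\]
\item[(iii)] If $\varphi(F)<\infty$, there are positive invertible $g_m$ such that $A(g_mF)$ converges to a solution $B$ with $\|B-A(F)\|_2^2\le8\varphi(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $P_s$ be the projection onto $e^{sh}V$ and let $f(s)=\log\vol(e^{sh}|V)$. Differentiation gives $f'(s)=\Tr(hP_s)$ and $P_s'=P_s^\perp hP_s+P_shP_s^\perp$. Thus $f''(s)=\Tr((P_s')^2)$ lies in $[0,\Tr h^2]$, and it vanishes if $V=\C^N$. Sum over the subspaces $F_i(j)$ and apply Taylor's formula.

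(ii) Let $P,P'$ be the projections onto $V,gV$, with principal angles $\theta_l$. Let $\xi$ be a unit vector in the top exterior power of $V$, and let $G$ be the corresponding exterior power of $g$. Then
\begin{align*}
\log\vol(g|V)-2\log\vol(g^{1/2}|V)&=-\log\frac{\langle G\xi,\xi\rangle}{\|G\xi\|}
=-\sum_l\log\cos\theta_l\\
&\ge\frac12\sum_l\sin^2\theta_l=\frac14\Tr\big((P-P')^2\big).
\end{align*}
Both sides vanish for $V=\C^N$. It remains to note that, by the Cauchy--Schwarz inequality, $\|A_i(gF)-A_i(F)\|_2^2\le2\sum_{j<N}c_{ij}\|(gF)_i(j)-F_i(j)\|_2^2$.

(iii) By \eqref{e:cocycle}, there is a minimizing sequence of positive matrices $g_m$. Part (i), applied to $g_mF$ and $h=-S(g_mF)/2n$, gives $\|S(g_mF)\|_2^2\le4n(K_F(g_m)+\varphi(F))\to0$. Pass to a subsequence along which $A(g_mF)$ converges and use (ii).
\end{proof}

\begin{lemma}\label{L:graph}
Let $g\in GL_N$ and let $W\in M_2(M_N)$ be the projection onto the graph of $g$. Then
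\[
\sum_i\big\|[W,A_i(F)\oplus A_i(gF)]\big\|_2^2\le4\big(\|S(F)\|_1+\|S(gF)\|_1\big).
\]
\end{lemma}

\begin{proof}
Put $E_{ij}=F_i(j)\oplus(gF)_i(j)$. Since $W\wedge E_{ij}$ has rank $j$,
\[
\|[W,E_{ij}]\|_2^2=2\tr\big(WE_{ij}W-(WE_{ij}W)^2\big)\le2\big(\tr(WE_{ij})-j/N\big).
\]
Both sides vanish for $j=N$. By the Cauchy--Schwarz inequality, the sum in the statement is at most
$4\sum_{i,j}c_{ij}(\tr(WE_{ij})-j/N)=4\tr\big(W(S(F)\oplus S(gF))\big)$.
\end{proof}

For $z\in M_N^n$ with every $I+z_i$ invertible, let $(I+z)F$ be the configuration with flags $(I+z_i)F_i$. The next lemma is a form of the minimum principle for plurisubharmonic functions. Integrals over the unit circle are normalized.

\begin{lemma}\label{L:mean}
Assume that $S(F)=0$.
\begin{enumerate}
\item[(i)] If $\|z_i\|\le t\le\frac12$ for all $i$, then $\int_{|\zeta|=1}\varphi((I+\zeta z)F)\le6nt$.
\item[(ii)] The function $\varphi$ is finite at almost every configuration.
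\end{enumerate}
\end{lemma}

\begin{proof}
Assume for now only that each $I+\zeta z_i$ is invertible for $|\zeta|\le1$, and put
\[
L(\zeta,g)=\frac1N\sum_{i,j}c_{ij}\log\vol\big(g(I+\zeta z_i)|F_i(j)\big).
\]
This depends on $g$ only through $g^*g$. Let $G$ be a matrix polynomial that is invertible on the closed disc. Then $L(\zeta,G(\zeta))$ is subharmonic: the terms with $j<N$ have nonnegative coefficients, and those with $j=N$ are harmonic. Hence $\int L(\zeta,G(\zeta))\ge K_F(G(0))\ge0$.

By the matrix Fej\'er--Riesz theorem \cite{RR}, every matrix trigonometric polynomial that is positive definite on the circle equals $G^*G$ there for such a $G$. Let $g(\zeta)\in GL_N$ be measurable with finitely many values. The Fej\'er means of $g^*g$ are uniformly bounded above and below and converge a.e., so $\int L(\zeta,g(\zeta))\ge0$. Using a dense sequence in $GL_N$ and monotone convergence, we get $\int\inf_gL(\zeta,g)\ge0$. Since $K_{(I+\zeta z)F}(g)=L(\zeta,g)-L(\zeta,I)$, this gives
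\begin{equation}\label{e:mean}
\int_{|\zeta|=1}\varphi((I+\zeta z)F)\le\int_{|\zeta|=1}L(\zeta,I)<\infty.
\end{equation}

In case (i), each logarithm in $L(\zeta,I)$ has modulus at most $2tN$, and $\sum_j|c_{ij}|\le3$. For (ii), let $z_i$ range over the strictly lower triangular matrices in a basis adapted to $F_i$. By \eqref{e:mean} and Fubini's theorem, $\varphi((I+z)F)<\infty$ for almost every such $z$. These $z$ are coordinates on an open set of configurations of full measure.
\end{proof}

\section{The necessary condition}

Let $\mu=(\mu_1,\dots,\mu_n)$ be probability measures on $[-1,1]$, and let $\lambda_i$ be the corresponding nonincreasing functions. Put
\[
\lambda^{(N)}_{ij}=N\int_{(j-1)/N}^{j/N}\lambda_i .
\]
By the solution of Horn's problem for matrices \cite{Kl,KT,Fu}, the conditions \eqref{e:Horn} say exactly that $\lambda^{(N)}$ is a solvable list for every $N$. Let $\cH$ be the set of distributions of solutions in all tracial algebras, with the weak$^*$ topology.

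\begin{theorem}[\cite{BL,BCDLT}]\label{T:nec}
We have $\mu\in\cH$ if and only if $\lambda^{(N)}$ is a solvable list for every $N$.
\end{theorem}

Necessity is the main theorem of \cite{BCDLT}. It is stated there for three operators in a II$_1$ factor, and every tracial algebra embeds in such a factor. For $n$ operators, apply it to $B_1+\dots+B_{m-1}$, $B_m$, and $-(B_1+\dots+B_m)$ for each $m$, and match the resulting matrices by unitary conjugation. Sufficiency follows by taking an ultraproduct of matrix solutions.

The set $\cH$ is convex, by direct sums, and it is compact and metrizable.

\begin{lemma}\label{L:Choquet}
If every extreme point of $\cH$ is the distribution of a solution in $\R$, then so is every point of $\cH$.
\end{lemma}

\begin{proof}
By Choquet's theorem, $\mu\in\cH$ is the barycenter of a probability measure $m$ carried by the extreme points. The solutions in $\R$ form a Polish space for $\|\cdot\|_2$, and the distribution map is continuous on it. By the Jankov--von Neumann theorem \cite[18.1]{Ke}, this map has a universally measurable section on its range. The section is a solution with distribution $\mu$ in $L^\infty(m)\,\overline\otimes\,\R$. This algebra embeds, preserving the trace, in $\R\,\overline\otimes\,\R\cong\R$.
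\end{proof}

Extremality will be used through the next two lemmas.

\begin{lemma}\label{L:reduce}
Let $\mu$ be extreme in $\cH$, let $\eta,\delta>0$, and for each $i$ fix finitely many points $x_{ia}$ with $\mu_i(\{x_{ia}\})=0$. There is $\rho>0$ with the following property. Let $B$ be a solution with distribution $\mu$, and let $P$ be a projection in the same algebra with $\eta\le\tau(P)\le1-\eta$ and $\max_i\|[P,B_i]\|_2\le\rho$. Then
\[
\big|\tau\big(P\chi_{B_i}(x_{ia},\infty)\big)-\tau(P)\mu_i(x_{ia},\infty)\big|\le\delta\quad\text{for all }i,a.
\]
\end{lemma}

\begin{proof}
Otherwise take an ultraproduct of counterexamples with $\rho\to0$. The spectral projections pass to the limit because the $x_{ia}$ are not atoms. We obtain a solution $B$ with distribution $\mu$ and a nontrivial projection $P$ commuting with it, such that the restriction of $B$ to $P$ does not have distribution $\mu$. The restrictions to $P$ and to $P^\perp$ are both solutions, so $\mu$ is not extreme.
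\end{proof}

Call $\mu$ \emph{matricial} if it is the distribution of a solution in some $M_N$.

\begin{lemma}\label{L:comm}
Let $\mu$ be extreme in $\cH$ and not matricial. Let $B^N$ be a solution with eigenvalues $\lambda^{(N)}$. Then the commutant of $B^N$ in $M_N$ has dimension $o(N^2)$.
\end{lemma}

\begin{proof}
The dimension is $\sum_\alpha m_\alpha^2$, where the $m_\alpha$ are the multiplicities of the irreducible summands of $B^N$. Suppose it is at least $cN^2$ for infinitely many $N$, with $c>0$. Since $\sum m_\alpha\le N$, some $m_\alpha$ is at least $cN$. The corresponding summand has size at most $1/c$, and its copies occupy a subspace of dimension at least $cN$. Passing to a limit gives $\mu=w\nu+(1-w)\nu'$ with $w\ge c$, $\nu$ matricial, and $\nu'\in\cH$. Then $\mu=\nu$, a contradiction.
\end{proof}

\section{Extreme points: the negative index case}

In this section $\mu$ is an extreme point of $\cH$ with $\iota(\mu)<0$. Choose points $x_{i1}>\dots>x_{ip}$ that are not atoms of $\mu_i$, with $x_{ip}<-1$. Put $s_{ia}=\mu_i(x_{ia},\infty)$ and $s_{i0}=0$, so that $s_{ip}=1$. As the partition is refined, $\sum_a(s_{ia}-s_{i,a-1})^2$ tends to $\sum_x\mu_i(\{x\})^2$. Also
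\[
\sum_a(s_{ia}-s_{i,a-1})s_{ia}=\frac12+\frac12\sum_a(s_{ia}-s_{i,a-1})^2 .
\]
Since $\iota(\mu)<0$, we can therefore fix the points so that
\begin{equation}\label{e:kappa}
\kappa:=n-1-\sum_{i,a}(s_{ia}-s_{i,a-1})s_{ia}>0 .
\end{equation}

Given $\delta>0$, a configuration $X$ in $\C^N$, and an integer $0\le r\le N$, put
\[
N_{ia}=\lfloor s_{ia}N\rfloor,\qquad r_{ia}=\max\{0,\lfloor rs_{ia}-\delta N\rfloor\}\quad(0\le a<p),\qquad r_{ip}=r .
\]
Let $\Omega_i(r)$ be the set of projections $Q$ of rank $r$ with $\rank(Q\wedge X_i(N_{ia}))\ge r_{ia}$ for all $a$.

\begin{lemma}\label{L:random}
For each $\eta\in(0,\frac12)$ there is $\delta>0$ such that, for each $t\in(0,\frac12]$, the following holds for some $\varepsilon>0$ and all large $N$. Let $\lambda,\lambda'$ be solvable lists of size $N$ and let $S^\lambda(X)=0$. Then there are $z_i\in M_N$ with $\|z_i\|\le t$ such that:
\begin{enumerate}
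\item[(i)] $Z=(I+z)X$ satisfies $\varphi^\lambda(Z)\le12nt$ and $\varphi^{\lambda'}(Z)<\infty$;
\item[(ii)] if $P$ is a projection of rank $r\in[\eta N,(1-\eta)N]$ and $Q_i\in\Omega_i(r)$ for all $i$, then
\[
\max_i\|P^\perp(I+z_i)Q_i\|_2>\varepsilon .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $D=r(N-r)$ and $D_i=\sum_a(r_{ia}-r_{i,a-1})(N_{ia}-r_{ia})$. Uniformly in $r$,
\[
(n-1)D-\sum_iD_i=\kappa D+O(\delta N^2+N).
\]
So we can fix $\delta,\gamma>0$ such that, for large $N$ and all $r$ as in (ii),
\begin{equation}\label{e:gamma}
(n-1)D-\sum_iD_i\ge\gamma N^2 .
\end{equation}

We first bound the size of nets in the operator norm. Let $P_0$ be a fixed projection of rank $r$. Every projection of rank $r$ is $e^xP_0e^{-x}$, where $x$ is skew-adjoint, off-diagonal with respect to $P_0$, and of norm at most $\pi/2$. Such $x$ form a ball in a normed space of real dimension $2D$, and the parametrization is Lipschitz. Hence these projections have an $\varepsilon$-net with at most $(C/\varepsilon)^{2D}$ elements, for $\varepsilon\le1$.

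Each $Q\in\Omega_i(r)$ is the last term of an increasing chain $Q^a\le X_i(N_{ia})$ with $\rank Q^a=r_{ia}$. Fix one such chain $Q_0^a$. Apply the preceding parametrization successively, for $a=1,\dots,p$, to $Q_0^a-Q_0^{a-1}$ inside the space $X_i(N_{ia})\ominus Q_0^{a-1}$. The $a$-th unitary fixes the earlier terms of the reference chain and the spaces $X_i(N_{ib})$ with $b\ge a$. It follows that $Q=UQ_0^pU^*$ with $U=e^{x_1}\cdots e^{x_p}$, where $\|x_a\|\le\pi/2$ and $(x_1,\dots,x_p)$ lies in a fixed space of real dimension $2D_i$. Thus $\Omega_i(r)$ has an $\varepsilon$-net of at most $(C/\varepsilon)^{2D_i}$ projections of rank $r$, with $C$ depending only on $p$.

Now let the $z_i$ be independent matrices with independent centered complex Gaussian entries of variance $t^2/9N$, each conditioned on $\|z_i\|\le t$. Without conditioning the norm tends to $2t/3$ in probability, so each conditioning event has probability at least $\frac12$ for large $N$. The law of $z$ is absolutely continuous and invariant under multiplication by unimodular scalars. By Lemma \ref{L:mean} and Markov's inequality, (i) holds with probability at least $\frac12$.

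For fixed projections $P,Q$ of rank $r$, the block $P^\perp z_iQ\in\C^D$ has density at most $2(9N/\pi t^2)^D$. Multiplying by the volume of a ball gives
\[
\mathbb P\big(\|P^\perp(I+z_i)Q\|_2\le4\varepsilon\big)
\le2\Big(\frac{9N}{\pi t^2}\Big)^D\frac{(16\pi\varepsilon^2N)^D}{D!}
\le2e^{N^2}\Big(\frac{12\varepsilon}t\Big)^{2D}.
\]
If (ii) fails, then these $n$ independent events all occur for some $r$ and some points $P,Q_1,\dots,Q_n$ of the nets. By \eqref{e:gamma}, the probability of this is at most $NC_1^{N^2}\varepsilon^{2\gamma N^2}$, where $C_1$ depends only on $n,p,t$. For small $\varepsilon$ this tends to zero.
\end{proof}

\begin{proposition}\label{P:stable}
Let $\lambda^k$ and $\lambda'^k$ be solvable lists of size $N_k\to\infty$ whose distributions converge to $\mu$. Let $A^k$ be a solution with eigenvalues $\lambda^k$. Then the $\|\cdot\|_2$-distance from $A^k$ to the set of solutions with eigenvalues $\lambda'^k$ tends to zero.
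\end{proposition}

\begin{proof}
It suffices to prove convergence along an arbitrary free ultrafilter $\omega$. Let $(\cM,\tau)$ be the tracial ultraproduct of the algebras $M_{N_k}$. Weak convergence of the distributions implies $L^2$-convergence of the nonincreasing functions. Hence
\begin{equation}\label{e:close}
\sup_F\|A^{\lambda^k}(F)-A^{\lambda'^k}(F)\|_2\to0 .
\end{equation}

Fix $\eta\in(0,\frac12)$. Take $\delta$ from Lemma \ref{L:random}, then $\rho$ from Lemma \ref{L:reduce}, and then $0<t\le\eta$ with $16nt\le\rho^2$. Write $A^k=A^{\lambda^k}(X^k)$, and for large $k$ let $Z^k=(I+z^k)X^k$ be given by Lemma \ref{L:random}. Corresponding projections of $Z^k$ and $X^k$ differ in norm by at most $t/(1-t)\le2t$. Therefore
\begin{equation}\label{e:Z}
\|A_i^{\lambda^k}(Z^k)-A_i^k\|\le4t,\qquad\|S^{\lambda^k}(Z^k)\|_1\le4nt .
\end{equation}
By Lemma \ref{L:KN}(iii), there are positive invertible $g_k,g_k'$ such that
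\[
B^k=A^{\lambda^k}(g_kZ^k)\quad\text{and}\quad B'^k=A^{\lambda'^k}(g'_kZ^k)
\]
are within $1/k$ of solutions with the same eigenvalues, and
\begin{equation}\label{e:B}
\|B^k-A^{\lambda^k}(Z^k)\|_2^2\le100nt .
\end{equation}
The two sequences define solutions $B,B'$ in $\cM$ with distribution $\mu$.

\emph{Step 1: most eigenvalues of $g_k$ are comparable, and likewise for $g'_k$.}
Let $a_k$ and $b_k$ be the $\lceil\eta N_k\rceil$-th smallest and largest eigenvalues of $\log g_k$. We claim that $\lim_\omega(b_k-a_k)<\infty$.

Suppose not. Divide $[a_k,b_k]$ into $\lfloor\sqrt{b_k-a_k}\rfloor$ equal intervals, and choose one whose interior contains the fewest eigenvalues of $\log g_k$. Multiplying $g_k$ by a positive scalar, we may assume that this interval is centered at $0$. Its length tends to infinity, and the proportion of eigenvalues in its interior tends to zero. Let $P^k=\chi_{g_k}(0,1)$ and $P=(P^k)\in\cM$. The rank $r_k$ of $P^k$ lies in $[\eta N_k,(1-\eta)N_k]$. The projection onto the graph of a positive matrix $g$ is
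\begin{equation}\label{e:W}
\begin{pmatrix}(I+g^2)^{-1}&g(I+g^2)^{-1}\\ g(I+g^2)^{-1}&g^2(I+g^2)^{-1}\end{pmatrix}.
\end{equation}
So the graph projections of the $g_k$ represent $P\oplus P^\perp\in M_2(\cM)$. By Lemma \ref{L:graph} and \eqref{e:Z}, $\|[P^\perp,B_i]\|_2^2\le16nt\le\rho^2$.

Let $X_{ia},Z_{ia},Y_{ia}\in\cM$ be represented by the subspaces of dimension $\lfloor s_{ia}N_k\rfloor$ in the $i$-th flags of $X^k$, $Z^k$, $g_kZ^k$. Since $x_{ia}$ is not an atom, $Y_{ia}=\chi_{B_i}(x_{ia},\infty)$. Lemma \ref{L:reduce} gives
\[
\tau(P^\perp\wedge Y_{ia})\le\tau(P^\perp Y_{ia})\le\tau(P^\perp)s_{ia}+\delta .
\]
The graphs of the restrictions of $g_k$ to $Z^k_i(\lfloor s_{ia}N_k\rfloor)$ define a projection of trace $s_{ia}$ under both $P\oplus P^\perp$ and $Z_{ia}\oplus Y_{ia}$. Hence $\tau(P\wedge Z_{ia})+\tau(P^\perp\wedge Y_{ia})\ge s_{ia}$, and so
\[
\tau(P\wedge Z_{ia})\ge\tau(P)s_{ia}-\delta .
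\]

Put $z_i=(z_i^k)\in\cM$ and let $Q_i$ be the range projection of $(I+z_i)^{-1}P$. Then $\tau(Q_i)=\tau(P)$ and $\tau(Q_i\wedge X_{ia})\ge\tau(P)s_{ia}-\delta$. Thus $Q_i$ is the last term of an increasing chain of projections under the $X_{ia}$ whose traces, for $a<p$, are $\max\{0,\tau(P)s_{ia}-\delta\}$. Lift the successive differences of this chain one at a time, adjusting ranks by $o(N_k)$. This represents $Q_i$ by projections $Q_i^k\in\Omega_i(r_k)$. Since $P^\perp(I+z_i)Q_i=0$ for all $i$, we have contradicted Lemma \ref{L:random}(ii). The claim follows. By \eqref{e:close}, the same proof applies to $g'_k$.

\emph{Step 2: comparison of $B$ and $B'$.}
Rescale $g_k$ and $g'_k$ by positive scalars. By Step 1, we can do this so that, for some constant $C$ and $\omega$-almost all $k$, each of $g_k^{\pm1}$ and $(g_k')^{\pm1}$ has at most $\eta N_k$ singular values larger than $C$. Multiply $g_k'$ on the left by a unitary so that $h_k=g_k'g_k^{-1}$ is positive. This only replaces $B'^k$ by a unitary conjugate. The matrix $h_k$ has at most $4\eta N_k$ eigenvalues outside $[C^{-2},C^2]$. Hence the positive element $T=(h_k(I+h_k^2)^{-1})$ of $\cM$ has kernel of trace at most $4\eta$.

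Apply Lemma \ref{L:graph} to $h_k$ and the configuration $g_kZ^k$. In view of \eqref{e:close}, the limit of the graph projections commutes with $B_i\oplus B_i'$. By \eqref{e:W}, $TB_i=B_i'T$ and $TB_i'=B_iT$. So $T^2$, and therefore $T$, commutes with $B_i$. It follows that $(B_i-B_i')T=0$, and thus $\|B_i-B_i'\|_2^2\le16\eta$. Together with \eqref{e:Z} and \eqref{e:B}, this gives
\[
\lim_\omega\|A^k-B'^k\|_2\le4t\sqrt n+10\sqrt{nt}+4\sqrt{n\eta}\le18\sqrt{n\eta}.
\]
Since $\eta$ was arbitrary, the proposition is proved.
\end{proof}

\begin{theorem}\label{T:neg}
Every extreme point $\mu$ of $\cH$ with $\iota(\mu)<0$ is the distribution of a solution in $\R$.
\end{theorem}

\begin{proof}
Write $\R=(\bigcup_kM_{2^k})''$. By Proposition \ref{P:stable}, there are $k_1<k_2<\cdots$ with the following property. If $k'>k\ge k_m$, then every solution in $M_{2^k}$ with eigenvalues $\lambda^{(2^k)}$ is within $2^{-m}$ of a solution in $M_{2^{k'}}$ with eigenvalues $\lambda^{(2^{k'})}$. Choosing such solutions successively in the algebras $M_{2^{k_m}}$ gives a $\|\cdot\|_2$-Cauchy sequence. Its limit is a solution in $\R$ with distribution $\mu$.
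\end{proof}

\section{Extreme points: the nonnegative index case}

In this section $\mu$ is an extreme point of $\cH$ that is not matricial and has $\iota(\mu)\ge0$. Such points exist (Example \ref{E:KRS}).

For subsets $J_i\subset\{1,\dots,N-1\}$, let $\cF(J)$ be the variety of $n$-tuples of partial flags $(F_i(j))_{j\in J_i}$ in $\C^N$. For $F,G\in\cF(J)$, put
\[
\fp_i(F,G)=\{x\in M_N\mid xF_i(j)\subset G_i(j)\text{ for all }j\in J_i\},
\]
and consider the diagonal map
\[
d_{F,G}:M_N\longrightarrow\bigoplus_{i=1}^nM_N/\fp_i(F,G).
\]
Its target has dimension $\dim\cF(J)$. Let $e(J)$ be the least dimension of its cokernel. This value is attained on a nonempty Zariski open set of pairs $(F,G)$.

We need one fact from the representation theory of quivers. Regard $kJ$ as a family of subsets of $\{1,\dots,kN-1\}$. Then
\begin{equation}\label{e:Sch}
e(kJ)\ge k^2e(J).
\end{equation}
Indeed, the points of $\cF(J)$ give the representations with injective arrows of a star-shaped quiver, with a fixed dimension vector $\alpha$. The kernel of $d_{F,G}$ is the space of morphisms, and the Euler form is $\langle\alpha,\alpha\rangle=N^2-\dim\cF(J)$. So $e(J)$ is the generic dimension $\ext(\alpha,\alpha)$ of the extension space. By Schofield \cite[Theorems 3.3 and 5.4]{Sc},
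\[
\ext(\alpha,\alpha)=\max\big\{-\langle\alpha',\alpha\rangle\ \big|\ 0\le\alpha'\le\alpha,\ \ext(\alpha',\alpha-\alpha')=0\big\}.
\]
Vanishing of $\ext$ persists when both arguments are multiplied by $k$, by taking direct sums. This proves \eqref{e:Sch}.

Let $\Sigma_i$ be the support in $(0,1)$ of the measure $d\lambda_i$, and put
\[
J_i^N=\{j\mid\lambda^{(N)}_{ij}>\lambda^{(N)}_{i,j+1}\}
=\big\{1\le j<N\ \big|\ \Sigma_i\cap(\tfrac{j-1}N,\tfrac{j+1}N)\ne\emptyset\big\}.
\]
The intervals between consecutive points of $J_i^N\cup\{0,N\}$ will be called \emph{blocks}.

\begin{lemma}\label{L:ext}
For every $N$ we have $e(J^N)\le2nN$.
\end{lemma}

\begin{proof}
We first show that $e(J^N)=o(N^2)$. The $i$-th flag variety has dimension $\frac12(N^2-\sum\ell^2)$, where $\ell$ runs over the block lengths. An atom of $\mu_i$ of mass $m>2/N$ gives a block of length at least $mN-2$, and different atoms give different blocks. Hence
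\[
\dim\cF(J^N)\le N^2\big(1-\tfrac12\iota(\mu)\big)+2nN\le N^2+2nN .
\]
Let $B=A(F)$ be a solution with eigenvalues $\lambda^{(N)}$. If $x\in\ker d_{F,F}$ and $g=I+sx$ with $s\ne0$ small, then $A(gF)=B$. By Lemma \ref{L:graph}, the graph of $g$ reduces each $B_i\oplus B_i$, so $x$ commutes with $B$. By Lemma \ref{L:comm}, the kernel of $d_{F,F}$ has dimension $o(N^2)$. The same then holds for its cokernel.

Now fix $N$ and compare $kJ^N$ with $J^{kN}$. If a point of $kJ_i^N$ is interior to a block $[u,v]$ of $J_i^{kN}$, then $kN\Sigma_i$ misses $(u,v)$. So the point is within distance $k$ of $u$ or $v$. Adjoining all such points therefore imposes at most $2k(v-u)$ linear conditions on $\fp_i$ for each block, and at most $2k^2N$ in all. Each condition raises the dimension of the cokernel by at most one. Deleting points of $J$ afterwards cannot raise it. With \eqref{e:Sch}, this gives
\[
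k^2e(J^N)\le e(kJ^N)\le e(J^{kN})+2nk^2N .
\]
Divide by $k^2$ and let $k\to\infty$.
\end{proof}

The next lemma turns a bound on dimension into a bound on rank. Its proof uses the familiar maximal rank argument for spaces of matrices.

\begin{lemma}\label{L:rank}
Let $V\subset M_N$ be a subspace of dimension at most $e$. There is a linear space $\mathcal L\subset M_N$ of matrices of rank at most $2\sqrt e+1$ such that no nonzero $v\in V$ satisfies $\Tr(va)=0$ for all $a\in\mathcal L$.
\end{lemma}

\begin{proof}
Choose $\xi\in\C^N$ maximizing $\dim V\xi$, and let $V'=\{v\in V\mid v\xi=0\}$. Then $\dim V'=\dim V-\dim V\xi$. Every $v\in V'$ has its range in $V\xi$. For if $v\xi'\notin V\xi$, then $\dim V(\xi+s\xi')>\dim V\xi$ for small $s\ne0$.

Repeat this step with $V'$ in place of $V$, and stop after the first step at which $\dim V\xi\le\sqrt e$. The vectors used span a space $U$ of dimension at most $\sqrt e+1$. The elements of the original space that vanish on $U$ have their ranges in a single space $U'$ of dimension at most $\sqrt e$. Regarding $U$ and $U'$ as projections, take $\mathcal L=UM_N+M_NU'$. If $v\in V$ annihilates $\mathcal L$, then $vU=0$ and $U'v=0$, so $v=0$.
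\end{proof}

From now on $N$ is a power of $2$. Identify $\C^{2N}$ with $\C^N\oplus\C^N$ by $e_{2j-1}=e_j\oplus0$ and $e_{2j}=0\oplus e_j$. Let $F^0$ be the standard flag and put $r(N)=\lceil5n\sqrt N\rceil$. Define sets $\cW_N\subset GL_N$ recursively. Let $\cW_1=\{1\}$, and let $\cW_{2N}$ consist of the invertible matrices
\begin{equation}\label{e:hier}
(I+uv)(w\oplus w'),\qquad w,w'\in\cW_N,
\end{equation}
where $u$ has size $2N\times r(2N)$, $v$ has size $r(2N)\times2N$, and all entries of $u$ and $v$ are roots of unity.

\begin{lemma}\label{L:dense}
The configurations $(gw_1F^0,\dots,gw_nF^0)$, with $g\in GL_N$ and $w_i\in\cW_N$, give a Zariski dense subset of $\cF(J^N)$.
\end{lemma}

\begin{proof}
The case $N=1$ is trivial. Assume the statement for $N$. If $m\in J_i^{2N}$, then $\lceil m/2\rceil$ and $\lfloor m/2\rfloor$ belong to $J_i^N\cup\{0,N\}$. So for $F,G\in\cF(J^N)$ we can define $H=F\oplus G\in\cF(J^{2N})$ by
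\[
H_i(m)=F_i(\lceil m/2\rceil)\oplus G_i(\lfloor m/2\rfloor).
\]
Choose $F,G$ so that $d_{F,G}$ and $d_{G,F}$ both have cokernels of dimension $e(J^N)$. The tangent space at $H$ is $\bigoplus_iM_{2N}/\fp_i(H,H)$. Consider the differential of $(g,F,G)\mapsto g(F\oplus G)$ at $(I,F,G)$. The inverse image of its range in $M_{2N}^n$ is
\[
\mathcal T=\{(x+y_i+p_i)_i\mid x\in M_{2N},\ y_i\in M_N\oplus M_N,\ p_i\in\fp_i(H,H)\}.
\]

The space $\fp_i(H,H)$ is the direct sum of its four $N\times N$ corners. Its $(1,2)$ corner contains $\fp_i(G,F)$. Its $(2,1)$ corner contains a subspace of $\fp_i(F,G)$ of codimension at most $N$. Indeed, each odd $m=2j-1\in J_i^{2N}$ adds only the condition that the induced map $F_i(j)/F_i(j-1)\to G_i(j)/G_i(j-1)$ be zero. By Lemma \ref{L:ext}, $\mathcal T$ has codimension at most $2e(J^N)+nN\le5nN$.

Let $V\subset M_{2N}$ be spanned by the coordinates of the elements of the annihilator of $\mathcal T$. Then $\dim V\le5n^2N$. Lemma \ref{L:rank} gives a space $\mathcal L$ of matrices of rank at most $r(2N)$ with $\mathcal T+\mathcal L^n=M_{2N}^n$. Hence the map $(g,F,G,a)\mapsto(g(I+a_i)(F\oplus G)_i)_i$, with $a\in\mathcal L^n$, is a submersion at $(I,F,G,0)$. Every element of $\mathcal L$ is a product $uv$ of complex matrices of the sizes in \eqref{e:hier}. It follows that the morphism
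\[
\Psi(g,F,G,u,v)=\big(g(I+u_iv_i)(F\oplus G)_i\big)_i,
\]
defined wherever all $I+u_iv_i$ are invertible, has Zariski dense range.

Restrict $\Psi$ to the points with
\[
F_i=g_1w_iF^0,\quad G_i=g_2w_i'F^0,\quad u_i=(g_1\oplus g_2)\tilde u_i,\quad v_i=\tilde v_i(g_1\oplus g_2)^{-1},
\]
where $g_1,g_2\in GL_N$, $w_i,w_i'\in\cW_N$, and the entries of $\tilde u_i,\tilde v_i$ are roots of unity. These points are Zariski dense in the domain, by the induction hypothesis and because there are infinitely many roots of unity. Their images are therefore dense, and they have the required form.
\end{proof}

The following is a version of the discrete Brascamp--Lieb inequality with constant one \cite{CDKSY}. We include a proof, by the induction on critical subgroups used in \cite{BCCT}. The covolume of a discrete subgroup of a Euclidean space is taken in its linear span.

\begin{lemma}\label{L:lattice}
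Let $\Gamma$ be a discrete subgroup of a Euclidean space, let $\Gamma_1,\dots,\Gamma_m$ be subgroups of $\Gamma$, and let $\theta_j\ge0$. Assume that $\sum_j\theta_j\rank(\Gamma_j\cap\Delta)\le\rank\Delta$ for every subgroup $\Delta\subset\Gamma$, with equality for $\Delta=\Gamma$. Then
\[
\sum_j\theta_j\log\covol\Gamma_j\ge\log\covol\Gamma .
\]
\end{lemma}

\begin{proof}
We use induction on the rank of $\Gamma$, the case of rank zero being trivial. Discard the $\Gamma_j$ that are zero. Taking $\Delta=\Gamma_j$ shows that $\theta_j\le1$. The admissible $\theta$ thus form a compact polytope. The conclusion is affine in $\theta$, so we may assume that $\theta$ is a vertex.

Suppose equality holds in the hypothesis for some $\Delta$ with $0<\rank\Delta<\rank\Gamma$. We may assume that $\Delta=\Gamma\cap\operatorname{span}\Delta$. Let $\pi$ be the orthogonal projection onto $\Delta^\perp$. The systems $(\Delta,\Gamma_j\cap\Delta)$ and $(\pi\Gamma,\pi\Gamma_j)$ both satisfy the hypothesis. Moreover,
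\[
\covol\Gamma=\covol\Delta\cdot\covol\pi\Gamma,\qquad
\covol\Gamma_j\ge\covol(\Gamma_j\cap\Delta)\cdot\covol\pi\Gamma_j .
\]
The conclusion follows by induction.

If there is no such $\Delta$, the vertex $\theta$ has only one nonzero coordinate $\theta_j$. From $\theta_j\rank\Gamma_j=\rank\Gamma$ and $\theta_j\le1$ we see that $\theta_j=1$ and that $\Gamma_j$ has finite index. Hence $\covol\Gamma_j\ge\covol\Gamma$.
\end{proof}

\begin{proposition}\label{P:arith}
There is a constant $C$, depending only on $n$, such that for every $N=2^k$ some configuration $F=(w_1F^0,\dots,w_nF^0)$ with $w_i\in\cW_N$ satisfies $\varphi^{\lambda^{(N)}}(F)\le C$.
\end{proposition}

\begin{proof}
We use the coefficients $c_{ij}$ of the list $\lambda^{(N)}$. Put $c=-\sum_ic_{iN}=\frac1N\sum_i\sum_{j<N}jc_{ij}$. If $c=0$, then $K_F=0$ for all $F$, so assume $c>0$. Call $F$ \emph{semistable} if
\begin{equation}\label{e:ss}
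\sum_i\sum_{j<N}c_{ij}\dim(V\cap F_i(j))\le c\dim V\quad\text{for every subspace }V .
\end{equation}
This is a Zariski open condition on $\cF(J^N)$. Indeed, there are finitely many patterns of dimensions that violate it, and Grassmannians are projective. It holds when $S(F)=0$, because $\dim(V\cap F_i(j))\le\Tr(VF_i(j))$. It is also invariant under $GL_N$. By Lemma \ref{L:dense}, there are $w_i\in\cW_N$ for which $(w_iF^0)_i$ is semistable.

Let $\mathcal O$ be the ring of integers of a non-real cyclotomic field containing all the roots of unity used in the $w_i$. For every complex embedding $\sigma$ of this field, $\sigma w_i\in\cW_N$. The configuration $(\sigma(w_i)F^0)_i$ is semistable, since $\sigma$ extends to a field automorphism of $\C$. Put
\[
\Gamma=\mathcal O^N,\qquad\Gamma_{ij}=w_i(\mathcal Oe_1+\dots+\mathcal Oe_j),\qquad\theta_{ij}=c_{ij}/c\quad(j<N).
\]
Then $\Gamma\otimes_{\mathbb Z}\C=\bigoplus_\sigma\C^N$ and $\Gamma_{ij}\otimes_{\mathbb Z}\C=\bigoplus_\sigma\sigma(w_i)F^0(j)$. Inequality \eqref{e:ss} passes to direct sums: apply it to the intersection of $V$ with one summand and to the projection of $V$ onto the other. So the hypothesis of Lemma \ref{L:lattice} holds.

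Now let $\sigma$ run over one embedding from each conjugate pair. Given arbitrary $g_\sigma\in GL_N$, embed $\Gamma$ in $\bigoplus_\sigma\C^N$ by $x\mapsto(g_\sigma\sigma x)_\sigma$. If $D$ is the covolume of $\mathcal O$ in $\bigoplus_\sigma\C$, then
\[
\covol\Gamma=D^N\prod_\sigma|\det g_\sigma|^2,\qquad
\covol\Gamma_{ij}=D^j\prod_\sigma\vol\big(g_\sigma\sigma(w_i)|F^0(j)\big)^2 .
\]
The powers of $D$ cancel in Lemma \ref{L:lattice}, and we obtain
\[
\sum_\sigma\Big(\sum_i\sum_{j<N}c_{ij}\log\vol\big(g_\sigma\sigma(w_i)|F^0(j)\big)-c\log|\det g_\sigma|\Big)\ge0 .
\]
The $g_\sigma$ can be chosen independently. Hence, for at least one $\sigma$, the expression in parentheses is nonnegative for all $g_\sigma$. Replace $w_i$ by $\sigma w_i$ for this $\sigma$ and put $F_i=w_iF^0$. For every $g$ we then have
\begin{equation}\label{e:height}
K_F(g)\ge-\frac1N\sum_i\sum_{j<N}c_{ij}\log\vol(w_i|F^0(j))\ge-\frac2N\sum_i\beta(w_i),
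\end{equation}
where $\beta(w)=\max_{0\le j\le N}\log\|\wedge^jw\|$.

The number $\beta(w)$ is the sum of the logarithms of those singular values of $w$ that exceed $1$. It is subadditive on products and additive on direct sums. If $I+uv\in M_N$ is a factor of the form in \eqref{e:hier}, at most $r(N)$ of its singular values exceed $1$, and its norm is at most $1+Nr(N)$. Therefore, for every $w\in\cW_N$,
\[
\frac{\beta(w)}N\le\sum_{k=1}^\infty\frac{r(2^k)}{2^k}\log\big(1+2^kr(2^k)\big)<\infty .
\]
With \eqref{e:height}, this proves the proposition.
\end{proof}

\begin{theorem}\label{T:nonneg}
Every extreme point $\mu$ of $\cH$ with $\iota(\mu)\ge0$ is the distribution of a solution in $\R$.
\end{theorem}

\begin{proof}
This is clear if $\mu$ is matricial. Otherwise, let $F^k$ be the configuration in $\C^{2^k}$ given by Proposition \ref{P:arith}, with the list $\lambda^{(2^k)}$.

Define algebras $\mathcal D_{k,l}\subset M_{2^k}$ by $\mathcal D_{k,l}=M_{2^k}$ for $k\le l$ and $\mathcal D_{k+1,l}=\mathcal D_{k,l}\oplus\mathcal D_{k,l}$ for $k\ge l$. They contain the diagonal matrices and increase with $l$. In the tracial ultraproduct of the $M_{2^k}$, let $\cM_l$ be the ultraproduct of the $\mathcal D_{k,l}$. Each $\cM_l$ is a tensor product of $M_{2^l}$ with an abelian algebra. So $\mathcal N=(\bigcup_l\cM_l)''$ is injective.

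By \eqref{e:hier}, each $w\in\cW_{2^k}$ differs from an invertible $\tilde w\in\mathcal D_{k,l}$ by a matrix of rank at most $\varepsilon_l2^k$, where
\[
\varepsilon_l=\sum_{m>l}2^{-m}r(2^m)\to0 .
\]
Let $g\in\mathcal D_{k,l}$ be invertible. The spaces $gwF^0(j)$ and $g\tilde wF^0(j)$ share a subspace of codimension at most $\varepsilon_l2^k$, and the projection onto the second belongs to $\mathcal D_{k,l}$. Hence
\begin{equation}\label{e:near}
\operatorname{dist}_2\big(A_i(gF^k),\mathcal D_{k,l}\big)\le2\sqrt{2\varepsilon_l}.
\end{equation}

Let $\mathcal G$ be the group of sequences $g=(g_k)$ with $\sup_k\|g_k^{\pm1}\|<\infty$ such that, for some $l$, we have $g_k\in\mathcal D_{k,l}$ for all $k$. It is closed under taking polar decompositions and square roots of positive elements. For $g\in\mathcal G$ put
\[
K(g)=\lim_\omega K_{F^k}(g_k),\qquad A_i(g)=\big(A_i(g_kF^k)\big)_k .
\]
By \eqref{e:near}, $A_i(g)\in\mathcal N$, and its distribution is $\mu_i$. By Proposition \ref{P:arith}, $K$ is bounded below.

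Choose $g^{(m)}\in\mathcal G$ with $K(g^{(m)})\le\inf K+4^{-m}$. Multiplying successively on the left by unitaries in $\mathcal G$, we may assume that each $h^{(m)}=g^{(m+1)}(g^{(m)})^{-1}$ is positive. By Lemma \ref{L:KN}(ii) and \eqref{e:cocycle},
\begin{align*}
\|A(g^{(m+1)})-A(g^{(m)})\|_2^2
&\le8\Big(K(g^{(m+1)})+K(g^{(m)})-2K\big((h^{(m)})^{1/2}g^{(m)}\big)\Big)\\
&\le16\cdot4^{-m}.
\end{align*}
So $A(g^{(m)})$ converges to a tuple $B$ in $\mathcal N$ with distribution $\mu$. For selfadjoint $x\in\cM_l$ and real $s$, Lemma \ref{L:KN}(i) and the choice of $g^{(m)}$ give
\[
-4^{-m}\le s\,\tau\Big(x\sum_iA_i(g^{(m)})\Big)+ns^2\|x\|_2^2 .
\]
Let $m\to\infty$, and then let $s\to0$ from either side. We get $\tau(x\sum_iB_i)=0$. These $x$ span a dense subspace of $L^2(\mathcal N)$, so $\sum_iB_i=0$.

The algebra generated by $B$ has separable predual. It is injective, being a von Neumann subalgebra of the injective tracial algebra $\mathcal N$. By Connes' theorem \cite{Co} it is hyperfinite, so it has a trace preserving embedding in $\R$.
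\end{proof}

\begin{example}\label{E:KRS}
Let $m\ge5$ and $\alpha=\frac12(m-\sqrt{m^2-4m})$. Consider the relation $P_1+\dots+P_m-\alpha I=0$ among projections, rescaled so that all its terms are contractions. By \cite{KRS}, there are matrix solutions when $\alpha$ is replaced by any slightly larger rational number. So the distributions of this form make up a nonempty closed face of $\cH$. If $t_i=\tau(P_i)$, then
\[
\iota=2-2\sum_it_i(1-t_i)\ge2-2\Big(\alpha-\frac{\alpha^2}m\Big)=0 .
\]
Since $\alpha$ is irrational, no extreme point of this face is matricial.
\end{example}

\section{The general case}

We can now prove parts (i) and (ii) of Theorem \ref{T:main}. Note that every bounded nonincreasing function on $(0,1)$ is equal a.e.\ to $\lambda_A$ for some selfadjoint $A\in M$.

\begin{theorem}\label{T:all}
Let $M$ be a type II$_1$ factor and let $A_1,\dots,A_n\in M$ be selfadjoint. The following conditions are equivalent.
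\begin{enumerate}
\item[(i)] The functions $\lambda_{A_i}$ satisfy \eqref{e:Horn}.
\item[(ii)] There are $B_i\in M$, each approximately unitarily equivalent to $A_i$, with $\sum_iB_i=0$.
\item[(iii)] The infimum of $\|\sum_iU_iA_iU_i^*\|_2$ over unitaries $U_i\in M$ is zero.
\end{enumerate}
The $B_i$ can be chosen in any given unital copy of $\R$ in $M$. If $A_i$ is diagonalizable, then $B_i$ is unitarily equivalent to $A_i$.
\end{theorem}

\begin{proof}
After scaling, the $A_i$ are contractions. If (i) holds, then $(\mu_{A_i})_i\in\cH$ by Theorem \ref{T:nec}. By Theorems \ref{T:neg} and \ref{T:nonneg} and Lemma \ref{L:Choquet}, it is the distribution of a solution in $\R$. Every II$_1$ factor contains a unital copy of $\R$, so (ii) holds, along with the last two assertions. Clearly (ii) implies (iii). If (iii) holds, an ultrapower of $M$ contains a solution with distribution $(\mu_{A_i})_i$, and Theorem \ref{T:nec} gives (i).
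\end{proof}

For instance, given compactly supported probability measures $\mu$ and $\nu$ on the line, there are $A,B\in\R$ with these distributions such that the distribution of $A+B$ is the free convolution $\mu\boxplus\nu$.

\begin{corollary}\label{C:proj}
Let $M$ be a type II$_1$ factor, $A\in M^+$, $\gamma_i>0$, and $0\le t_i\le1$ for $1\le i\le n$. Then $A$ is approximately unitarily equivalent to a sum $\sum_i\gamma_iP_i$, with projections $P_i\in M$ of trace $t_i$, if and only if $\tau(A)=\sum_i\gamma_it_i$ and
\[
\sum_{i=1}^n\gamma_i\,\big|\omega(I_i)\cap(0,t_i)\big|\le\int_{\omega(I_0)}\lambda_A(1-s)\,ds
\]
for all Horn tuples $(I_0,\dots,I_n)$. If $A$ is diagonalizable, these conditions hold if and only if $A$ itself is such a sum.
\end{corollary}

\begin{proof}
Apply Theorem \ref{T:all} to $-A$ and to the operators $\gamma_iE_i$, where $E_i$ is a projection of trace $t_i$. If $A$ is diagonalizable, conjugate the resulting relation by a unitary.
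\end{proof}

In particular, the least number of projections that add up to a diagonalizable operator depends only on its distribution, and not on the factor.

The correspondence between sums and block diagonals used in \cite[Proposition 3.1]{KNZ} gives a block form of the Schur--Horn theorem.

\begin{corollary}
Let $M$ be a type II$_1$ factor and let $A\in M^+$ be diagonalizable. Let $E_1,\dots,E_n\in M$ be projections with sum $I$, and let $D_i\in(E_iME_i)^+$. There is a unitary $U\in M$ such that each $E_iUAU^*E_i$ has the distribution of $D_i$ if and only if $\lambda_{-A},\lambda_{D_1},\dots,\lambda_{D_n}$ satisfy the Horn conditions.
\end{corollary}

\begin{proof}
If $T=UAU^*$, then $T=\sum_iT^{1/2}E_iT^{1/2}$, and $T^{1/2}E_iT^{1/2}$ has the distribution of $E_iTE_i$. This proves necessity. Conversely, Theorem \ref{T:all} gives $A=\sum_iB_i$ with $\mu_{B_i}=\mu_{D_i}$. The range projection of $B_i$ has trace at most $\tau(E_i)$, so $B_i=W_i^*W_i$ for some $W_i\in E_iM$. Put $W=\sum_iW_i$. Then $W^*W=A$, so $WW^*=UAU^*$ for a unitary $U$. Finally, $E_iWW^*E_i=W_iW_i^*$ has the distribution of $B_i$.
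\end{proof}

By Remark \ref{R:sharp}, approximate unitary equivalence in Theorem \ref{T:all} cannot always be replaced by unitary equivalence. The arguments above leave two questions open.

\begin{question}
For which distributions can this replacement be made in every type II$_1$ factor? Does Theorem \ref{T:all} extend to strongly convergent sums of infinitely many positive operators with prescribed distributions?
\end{question}

\begin{thebibliography}{99}

\bibitem{AK} W. Arveson and R. V. Kadison, \emph{Diagonals of self-adjoint operators}, Contemp. Math. \textbf{414} (2006), 247--263.

\bibitem{BCCT} J. Bennett, A. Carbery, M. Christ, and T. Tao, \emph{Finite bounds for H\"older--Brascamp--Lieb multilinear inequalities}, Math. Res. Lett. \textbf{17} (2010), 647--666.

\bibitem{BCDLT} H. Bercovici, B. Collins, K. Dykema, W. S. Li, and D. Timotin, \emph{Intersections of Schubert varieties and eigenvalue inequalities in an arbitrary finite factor}, J. Funct. Anal. \textbf{258} (2010), 1579--1627.

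\bibitem{BL} H. Bercovici and W. S. Li, \emph{Eigenvalue inequalities in an embeddable factor}, Proc. Amer. Math. Soc. \textbf{134} (2006), 75--80.

\bibitem{CFY1} X. Cao, J. Fang, and Z. Yao, \emph{Strong sums of projections in type II factors}, arXiv:2010.10099.

\bibitem{CFY2} X. Cao, J. Fang, and Z. Yao, \emph{On finite sums of projections and Dixmier's averaging theorem for type II$_1$ factors}, arXiv:2012.00440.

\bibitem{CDKSY} M. Christ, J. Demmel, N. Knight, T. Scanlon, and K. Yelick, \emph{On H\"older--Brascamp--Lieb inequalities for torsion-free discrete Abelian groups}, preprint (2015).

\bibitem{Co} A. Connes, \emph{Classification of injective factors}, Ann. of Math. \textbf{104} (1976), 73--115.

\bibitem{Fi} P. A. Fillmore, \emph{On sums of projections}, J. Funct. Anal. \textbf{4} (1969), 146--152.

\bibitem{Fu} W. Fulton, \emph{Eigenvalues, invariant factors, highest weights, and Schubert calculus}, Bull. Amer. Math. Soc. \textbf{37} (2000), 209--249.

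\bibitem{HKNZ} H. Halpern, V. Kaftal, P. W. Ng, and S. Zhang, \emph{Finite sums of projections in von Neumann algebras}, Trans. Amer. Math. Soc. \textbf{365} (2013), 2409--2445.

\bibitem{KNZ} V. Kaftal, P. W. Ng, and S. Zhang, \emph{Strong sums of projections in von Neumann factors}, J. Funct. Anal. \textbf{257} (2009), 2497--2529; arXiv:0811.2835.

\bibitem{Ka} N. M. Katz, \emph{Rigid local systems}, Princeton University Press, 1996.

\bibitem{Ke} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{KN} G. Kempf and L. Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. \textbf{732}, Springer, 1979, 233--243.

\bibitem{Kl} A. A. Klyachko, \emph{Stable bundles, representation theory and Hermitian operators}, Selecta Math. \textbf{4} (1998), 419--445.

\bibitem{KT} A. Knutson and T. Tao, \emph{The honeycomb model of $GL_n(\C)$ tensor products I}, J. Amer. Math. Soc. \textbf{12} (1999), 1055--1090.

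\bibitem{KRS} S. A. Kruglyak, V. I. Rabanovich, and Yu. S. Samo\u{\i}lenko, \emph{On sums of projections}, Funct. Anal. Appl. \textbf{36} (2002), 182--195.

\bibitem{KLLR} T. C. Kwok, L. C. Lau, Y. T. Lee, and A. Ramachandran, \emph{The Paulsen problem, continuous operator scaling, and smoothed analysis}, Proc. 50th ACM Symposium on Theory of Computing (2018), 182--189.

\bibitem{Lu} W. L\"uck, \emph{Approximating $L^2$-invariants by their finite-dimensional analogues}, Geom. Funct. Anal. \textbf{4} (1994), 455--481.

\bibitem{MR} M. Musat and M. R{\o}rdam, \emph{Non-closure of quantum correlation matrices and factorizable channels that require infinite dimensional ancilla}, with an appendix by N. Ozawa, Comm. Math. Phys. \textbf{375} (2020), 1761--1776.

\bibitem{Ra} M. Ravichandran, \emph{The Schur--Horn theorem in von Neumann algebras}, arXiv:1209.0909.

\bibitem{RR} M. Rosenblum and J. Rovnyak, \emph{Hardy classes and operator theory}, Oxford University Press, 1985.

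\bibitem{Sc} A. Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. \textbf{65} (1992), 46--64.

\bibitem{Sz} S. J. Szarek, \emph{Metric entropy of homogeneous spaces}, Banach Center Publ. \textbf{43} (1998), 395--410.

\bibitem{Vo} D. Voiculescu, \emph{The analogues of entropy and of Fisher's information measure in free probability theory III}, Geom. Funct. Anal. \textbf{6} (1996), 172--199.

\end{thebibliography}
\end{document}
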